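\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Blowup for fully nonlinear KdV-type equations]{Finite-time blowup for uniformly dispersive fully nonlinear KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

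\begin{document}

\begin{abstract}
We show that uniform dispersion does not prevent the formation of singularities in fully nonlinear equations of KdV-type on the real line. We construct a smooth function $F$, an arbitrarily small and compactly supported perturbation of the identity, and a solution of $u_t=F(u_{xxx})$ with data in $H^\infty(\R)$ which blows up in finite time at a single point. The solution remains continuous in $C^3$ and in the energy space $H^3$, but it leaves $C^{3,\delta}$ and $H^{3+\delta}$ for every $\delta>0$. The proof relies on an infinite cascade of resonant interactions of wave packets, on geometric optics in a Gevrey class, and on weighted energy estimates.
\end{abstract}

\maketitle

\section{Introduction}

We consider the question of global regularity for the fully nonlinear evolution equation
\begin{equation}\label{main}
u_t=F(u_{xxx}),\qquad x\in\R,
\end{equation}
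where $F$ is smooth, $F(0)=0$, and $F'$ lies between two positive constants. Among the equations $u_t=f(u_{xxx},u_{xx},u_x,u,x,t)$ this is as favorable a case as one could ask for. The dispersion cannot degenerate, there is no dependence on $u_{xx}$ to cause backwards diffusion, and a conserved energy controls the $H^3$ norm. The parabolic analogue $u_t=F(u_{xx})$ has global smooth solutions, since $u_{xx}$ solves a uniformly parabolic equation in divergence form, to which Nash's estimate \cite{Nash} applies. We prove that \eqref{main} has no such regularity theory.

The local theory is well developed. Craig, Kappeler, and Strauss proved existence, uniqueness and dispersive smoothing for fully nonlinear equations under a sign condition on the diffusion \cite{CKS}. Akhunov, Ambrose, and Wright replaced this condition by a balance between dispersion and backwards diffusion, and proved well-posedness in $H^7(\R)$ \cite{AAW}, building on \cite{Akh,AW}. Quasilinear Hamiltonian equations were treated by Mietka \cite{Mietka} and by Iandoli \cite{Iandoli}, and propagation of regularity by Linares, Ponce, and Smith \cite{LPS}. These results do not say whether a solution stays smooth for as long as the arguments of $f$ remain in a compact set on which the equation is dispersive.

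The known ways in which KdV-type equations break down are of a different nature. For the critical generalized KdV equation the amplitude becomes infinite \cite{MM}. The shocks studied by Galaktionov and Pohozaev \cite{GP}, and the ill-posedness studied in \cite{ASWY,JO}, come from vanishing dispersion. The dispersive blowup of Bona and Saut \cite{BS} starts from data of limited Sobolev regularity, and no Sobolev regularity is lost. Transfer of energy to high frequencies has been established for Schr\"odinger equations on tori, in \cite{CKSTT} in the semilinear case and in \cite{MaMu,CGIS} in quasilinear cases, but these works give large finite growth of norms. On the line, waves of different frequencies separate, and this can lead to global existence for small data, as in the work of Ifrim and Tataru on quasilinear Schr\"odinger flows \cite{IT}. To our knowledge, ours is the first example on the line in which a uniformly dispersive scalar equation of KdV-type loses Sobolev regularity while the arguments of its nonlinearity stay bounded.

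The mechanism is, roughly, the following. We start from a background on which $u_t=x$, so that different ranges of values of $F$ are felt in different places. An oscillation in $F$ then acts as a periodic medium which selects particular resonances. In this medium two wave packets amplify two much faster packets, which arrive with amplitudes small enough to be part of smooth initial data. The new packets meet in the next medium, and so on. For $F$ to be $C^\infty$, the amplitudes and lengths of the packets must decay more slowly than any power of the frequency. Since energy is conserved, this requires very efficient conversion. We achieve it by alternating a step which raises the frequency with a step which compresses the packets.

Several ideas come from elsewhere. Selecting a resonance by a periodic medium is the quasi-phase matching of nonlinear optics \cite{ABDP}, and the compression step is modeled on Raman amplification \cite{MSF}. Our expansions are those of resonant geometric optics \cite{JMR}; for the instabilities caused by resonances see \cite{LT}. Blowup through a designed sequence of energy transfers appears in Tao's work on an averaged Navier--Stokes equation \cite{Tao}. The successive amplification of very small high-frequency layers was used for fluid equations by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. Together with Gevrey expansions, it underlies OpenAI's construction for the unforced Euler equations, for which see the exposition \cite{Zheng}. There a layer amplifies waves of arbitrarily higher frequency, whereas here amplification occurs only at exact resonances. Finally, we solve backwards from the singular time as in \cite{Merle}, using monotone weights as in \cite{Kato,CKS}.

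The paper is organized as follows. Section 2 contains the main result and the notation. In Section 3 we solve the equations for the envelopes of the packets and define $F$. Section 4 gives an estimate for the linearized envelope equations, which we use in Section 5 to build an approximate solution. In Section 6 we compare it with exact solutions, and in Section 7 we pass to the limit. Two algebraic calculations are deferred to Section 8.

\section{Statement of the result}

We write $H^\infty=\bigcap_sH^s(\R)$, and $C^k_b$ for the functions with bounded continuous derivatives up to order $k$. The following local result is a special case of the existence and uniqueness theorems of \cite{CKS}; see also \cite{AAW}. It holds in both time directions because \eqref{main} is invariant under $u(t,x)\mapsto-u(-t,-x)$.

\begin{prop}\label{local}
Let $F$ be smooth, with $F(0)=0$ and $\inf F'>0$. For $u_0\in H^\infty$, equation \eqref{main} has a unique solution $u\in C([-t_1,t_1];H^\infty)$ with $u(0)=u_0$, where $t_1>0$ depends only on $F$ and on an upper bound for $\|u_0\|_{H^7}$.
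\end{prop}

\begin{thm}\label{mainthm}
Let $k\ge1$ and $\epsilon>0$. There exist $F\in C^\infty(\R)$, with $F-\mathrm{id}$ supported in $[2,3]$ and $\|F-\mathrm{id}\|_{C^k_b}<\epsilon$, and $u_0\in H^\infty$, such that the solution of \eqref{main} with $u(0)=u_0$ has a finite lifespan $t_*$. Moreover, there is a point $x_*$ such that
\begin{itemize}
\item $u$ belongs to $C([0,t_*);H^\infty)\cap C([0,t_*];H^3\cap C^3_b)$, and is smooth on $[0,t_*]\times\R$ except at $(t_*,x_*)$;
\item for every $\delta\in(0,1)$ and every bounded open interval $\mathcal O$ containing $x_*$,
\[
\lim_{t\to t_*}\|u(t)\|_{H^{3+\delta}(\mathcal O)}=\lim_{t\to t_*}\|u(t)\|_{C^{3,\delta}(\mathcal O)}=\infty,
\]
and $u(t_*)$ belongs to neither of these spaces.
\end{itemize}
\end{thm}

\begin{rem}
The loss of Sobolev regularity is the largest possible. Let $\mathcal G(p)=\int_0^pF$. Then $\int\mathcal G(u_{xxx})\,dx$ is conserved and is comparable to both $\|u_{xxx}\|_{L^2}^2$ and $\|u_t\|_{L^2}^2$. Hence no $H^\infty$ solution can blow up in $H^3$.
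\end{rem}

\begin{rem}
The theorem also gives blowup for three quasilinear equations. The functions $w=u_t$, $p=u_{xxx}$ and $q=u_{xx}$ solve
\[
w_t=a(w)w_{xxx},\qquad p_t=F(p)_{xxx},\qquad q_t=\pd_x\frac{\delta H}{\delta q},
\]
where $a=F'\circ F^{-1}$ is as close to $1$ as we wish and $H=-\int\mathcal G(q_x)\,dx$. In particular $w$ stays bounded and continuous, but loses every H\"older modulus of continuity.
\end{rem}

Equations with this behavior are $C^1$-dense, and the data may then be taken small.

\begin{coro}\label{dense}
Let $F_0$ be as in Proposition \ref{local}, and let $\epsilon,s>0$. There is a smooth $F_1$, with $F_1(0)=0$, $F_1=F_0$ outside $(-\epsilon,\epsilon)$ and $\|F_1-F_0\|_{C^1_b}<\epsilon$, such that $u_t=F_1(u_{xxx})$ has a solution which blows up as in Theorem \ref{mainthm} and satisfies $\|u(0)\|_{H^s}<\epsilon$.
\end{coro}

\begin{proof}
Let $c=F_0'(0)$. After a $C^1$-small change we may assume $F_0(p)=cp$ near $0$. Take $F$ and $u$ from the theorem, with $F-\mathrm{id}$ small in $C^1_b$, and set $F_1(p)=F_0(p)+c\delta(F-\mathrm{id})(p/\delta)$. Since $u_{xxx}$ is bounded, $\delta u(ct,x)$ is the required solution when $\delta$ is small.
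\end{proof}

The function $F$ is constructed together with the solution and is not analytic. We make no claim about a prescribed nonlinearity, or about the stability of the blowup.

\subsection{Notation}
We will take $F=(\mathrm{id}+g)^{-1}$ with $g$ small, so that \eqref{main} becomes
\begin{equation}\label{implicit}
u_t+g(u_t)-u_{xxx}=0.
\end{equation}
From now on the singular time is $0$, the initial time is $-t_*$, and $x_*=5/2$.

\subsection*{Gevrey norms}
Let $\pd_1,\dots,\pd_d$ be constant multiples of the coordinate derivatives. Let $|\cdot|_0$ be a submultiplicative norm on functions, the supremum norm unless we say otherwise. For $0<\sigma\le1$ set
\[
\|f\|_\sigma=\sum_\beta\frac{\sigma^{|\beta|}}{|\beta|!^2}|\pd^\beta f|_0,\qquad [f]_\sigma=\|f\|_\sigma-|f|_0 .
\]
We call $f$ Gevrey if $\|f\|_\sigma<\infty$ for some $\sigma$. Note that $[f]_\sigma\le(\sigma/\sigma')[f]_{\sigma'}$ for $\sigma\le\sigma'$. We fix a nondecreasing Gevrey function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\int_0^1\chi=1/2$.

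\begin{lem}\label{gev}
The following statements hold.
\begin{enumerate}
\item[(i)] $\|f_1f_2\|_\sigma\le\|f_1\|_\sigma\|f_2\|_\sigma$, and $\|\pd_lf\|_{\sigma-\Delta}\le C\Delta^{-2}\|f\|_\sigma$ for $0<\Delta<\sigma$.
\item[(ii)] For real $f$ and smooth $\gamma$, $[\gamma(f)]_\sigma\le\sum_{l\ge1}l!^{-2}|\gamma^{(l)}(f)|_0\,[f]_\sigma^l$.
\item[(iii)] Suppose $d=2$ and $\pd_2Y=c\,\pd_1Y+bY+f$, with $\|c\|_\sigma+\sigma\|b\|_\sigma\le1/2$. Then $\|Y\|_\sigma\le2\|Y\|_\sigma^{(1)}+2\sigma\|f\|_\sigma$, where $\|\cdot\|^{(1)}_\sigma$ involves only powers of $\pd_1$.
\item[(iv)] Let $J\in\mathbb N$ and $J\Delta<\sigma_0$. Suppose that a map $\cT$ satisfies $\|\cT0\|_{\sigma_0}\le\varrho/2$ and
\[
\|\cT Y-\cT Y'\|_{\sigma-\Delta}\le\tfrac12\|Y-Y'\|_\sigma\quad\text{if }\|Y\|_\sigma,\|Y'\|_\sigma\le\varrho,
\]
for $\sigma=\sigma_0-l\Delta$, $0\le l<J$. Then $Y=\cT^J0$ satisfies $\|Y\|_\sigma\le\varrho$ and $\|Y-\cT Y\|_\sigma\le2^{-J}\varrho$ for $\sigma=\sigma_0-J\Delta$.
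\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the Leibniz rule with $\binom\beta{\beta'}\le\binom{|\beta|}{|\beta'|}$, and from $(l+1)^2(1-\Delta/\sigma)^l\le C(\sigma/\Delta)^2$. For (ii), use Fa\`a di Bruno's formula and the fact that a multinomial coefficient with $l$ positive parts is at least $l!$. For (iii), substitute the equation in every term containing $\pd_2$. This gives
\[
\|Y\|_\sigma\le\|Y\|^{(1)}_\sigma+\|c\|_\sigma[Y]_\sigma+\sigma\|bY+f\|_\sigma .
\]
Here and below, terms are absorbed in the sums truncated at finite order. For (iv), induction gives $\|\cT^{l+1}0-\cT^l0\|_{\sigma_0-l\Delta}\le2^{-l-1}\varrho$.
\end{proof}

\section{The envelope equations}

\subsection{Six waves}
Let $L\ge12$ be an integer and $\lambda=(2+\sqrt2)L$. For $j=1,2$ let $K_j=j\lambda$ and $K_j'=j(2-\sqrt2)L$. We consider six waves, labeled by $\alpha$, with wave numbers
\[
k=(k_I,k_P,k_{S_1},k_{Q_1},k_{S_2},k_{Q_2})=(1,2,K_1,K_1',K_2,K_2').
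\]
We call $I,P$ the \emph{pumps} and the other four waves the \emph{signals}. The pair $S_1,S_2$ has wave numbers $\lambda(1,2)$ and will serve as the next pair of pumps. Define positive integers $a_j,b_j$ and vectors $r_j\in\Z^6$ by
\[
a_j=\tfrac13\big(20(jL)^3-2jL\big),\qquad b_j=2a_j-4jL,\qquad r_j=e_{S_j}+e_{Q_j}-a_je_P+b_je_I .
\]
Then $r_j\cdot k=r_j\cdot k^3=0$, where $k^3=(k_\alpha^3)$. These are the two resonances we use.

For $A\in\mathbb C^6$ and $\theta\in\mathbb T^6$ let $W_A=2\re\sum_\alpha A_\alpha e^{i\theta_\alpha}$. We often write $P$ for $A_P$, and so on. Given real numbers $q_j\neq0$ and complex numbers $c_j$, define
\begin{equation}\label{defN}
\cN_j(A)_\alpha=ik_\alpha\big\langle2\re\big(c_je^{ir_j\cdot\theta+iq_jW_A}\big)e^{-i\theta_\alpha}\big\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\mathbb T^6$. This is an entire function of $(\re A,\im A)$, bounded on $\mathbb C^6$ together with each of its derivatives. The next lemma is proved in Section 8.

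\begin{lem}\label{bessel}
One can choose $c_j$ so that
\[
\cN_j(A)_\alpha=ik_\alpha\,\pd_{\bar A_\alpha}\big(2\cJ_j\im\Pi_j\big),\qquad \Pi_j=P^{a_j}\bar I^{b_j}\bar S_j\bar Q_j .
\]
Here $\cJ_j$ is a real entire function of the six quantities $q_j^2|A_\alpha|^2$, equal to $1$ at the origin, whose coefficients depend only on $r_j$. In particular $\cN_j(A)=0$ if $S_j=Q_j=0$, and for real $A$ we have $\cN_j(A)_\alpha=k_\alpha r_{j\alpha}\cJ_j\Pi_j/A_\alpha$.
\end{lem}

We fix this choice. The envelope equations for the $j$th resonance are
\begin{equation}\label{env}
(\pd_X+k_\alpha^{-2}\pd_T)A_\alpha=\gamma_j(X)\,\cN_j(A)_\alpha ,
\end{equation}
with $X$ as the evolution variable. The Cauchy problem is globally solvable, because $\cN_j$ is globally Lipschitz. If $\gamma_j$ and the data are Gevrey, then so is the solution, for bounded $X$. Indeed, $[\cN_j(A)]_\sigma\le C[A]_\sigma$ as long as $[A]_\sigma\le1$. So for small $\sigma$, Gronwall's lemma controls the $T$-derivatives, and the proof of Lemma \ref{gev}(iii) controls the others by induction on the order.

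Let $\Phi_j(s)\in\R^6$ be the vector with
\[
I=\sqrt{1+b_js^2},\qquad P=\sqrt{1-2a_js^2},\qquad S_j=\sqrt{K_j}\,s,\qquad Q_j=\sqrt{K_j'}\,s,
\]
and with the other two components zero. By Lemma \ref{bessel}, $\Phi_j(s(X))$ is a steady solution of \eqref{env} whenever
\begin{equation}\label{steady}
s'=\gamma_j\,s\,\Lambda_j(s),\qquad \Lambda_j(s)=\sqrt{K_jK_j'}\,\big(P^{a_j}I^{b_j}\cJ_j\big)(\Phi_j(s)).
\end{equation}

\subsection{Two amplifiers}
A \emph{plateau} is a real Gevrey function which equals $1$ on $[-20,20]$ and is supported in $[-21,21]$. Let $T_1=-18$ and $T_2=18$. Let $s_*=s_*(L)>0$ be a small number. It is fixed in Section 4, and it does not depend on $q_1,q_2$ when these are small.

\begin{defn}\label{amp}
Let $0<\vartheta\le1/100$ and $G>0$. An \emph{amplifier} of type $(L,\vartheta,G)$ consists, for $j=1,2$, of a real Gevrey function $\gamma_j$ compactly supported in $(0,1)$, a real Gevrey function $s_j$ supported in $|T-T_j|\le1/2$ with $|s_j|\le s_*$, and a plateau $\phi_j^+$, with the following property. The solution $A^{(j)}$ of \eqref{env} with $A^{(j)}(T,0)=\Phi_j(s_j(T))$ satisfies
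\[
S_j=G\phi_j^+(\xi_j)\quad\text{for }X\ge1,\ \xi_j\le42,\qquad\text{where }\ \xi_j=\frac{T-T_j-X/K_j^2}{\vartheta}.
\]
\end{defn}

Thus an amplifier emits two pulses of amplitude $G$ and duration of order $\vartheta$. The first amplifier raises the frequency by a large factor.

\begin{lem}\label{up}
For every $L\ge12$ and all sufficiently small $q_1,q_2\ne0$, there is an amplifier of type $(L,\frac1{100},\frac1{5L})$.
\end{lem}

\begin{proof}
Let $s^1=G/\sqrt{K_j}$. Since $K_j/(2a_j)>9/(160L^2)>G^2$, we have $2a_j(s^1)^2<1$. Hence $\Lambda_j>0$ on $[0,s^1]$ when $q_j$ is small. Fix $0<s^0<\min(s_*,s^1)$, and take $\gamma_j\ge0$ supported in $(0,\vartheta/4)$ with
\[
\int\gamma_j\,dX=\int_{s^0}^{s^1}\frac{ds}{s\Lambda_j(s)} .
\]
Take $0\le s_j\le s^0$, equal to $s^0$ for $|T-T_j|\le20.5\vartheta$ and to $0$ for $|T-T_j|\ge20.6\vartheta$. The solution at $(T,\vartheta/4)$ depends only on the data on $[T-\vartheta/4,T]$. Comparing with the steady solutions \eqref{steady} which start from $s^0$ and from $0$, we see that $S_j/G$ is a plateau in $\xi_j$ for $X\ge\vartheta/4$.
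\end{proof}

The second amplifier compresses. Its gain is close to $\vartheta^{-1/2}$, the gain of a compression without loss of energy.

\begin{lem}\label{compress}
Let $0<\epsilon<1/2$. If $\vartheta$ is sufficiently small, $0<G\le\vartheta^{-1/2+\epsilon}$ and $0<|q_j|\le\vartheta^2$, then there is an amplifier of type $(12,\vartheta,G)$.
\end{lem}

\begin{proof}
We drop the index $j$. We prescribe the output, and show that the input which produces it is small. Let $M=\vartheta^{-\epsilon/3}$ and $\eta=G\sqrt{\vartheta/K}$, so that $\vartheta\le M^{-6}$ and $\eta\le M^{-3}$. Let $0\le\gamma_0\le1$ be Gevrey and supported in $[\frac14,\frac34]$, with $\int_{1/4}^{3/4}(1-\gamma_0)\le\vartheta^2$. Set
\[
\gamma=M(\vartheta KK')^{-1/2}\gamma_0,\qquad S=G\,\mathsf s,\qquad Q=\sqrt{K'}\,\eta\,\mathsf r,\qquad E=\gamma_0P^aI^b\cJ .
\]
In the variables $(\xi,X)$, with $d_\alpha=k_\alpha^{-2}-K^{-2}>0$, the real system \eqref{env} reads
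\begin{equation}\label{raman}
\begin{aligned}
&\pd_X\mathsf s=ME\mathsf r,\qquad (d_Q\pd_\xi+\vartheta\pd_X)\mathsf r=ME\mathsf s,\\
&(d_\alpha\pd_\xi+\vartheta\pd_X)A_\alpha=M\eta^2k_\alpha r_\alpha E\,\mathsf s\,\mathsf r/A_\alpha\qquad(\alpha=I,P).
\end{aligned}
\end{equation}
Fix a plateau $\phi$ of Gevrey order less than $2$. We solve \eqref{raman} for $\frac14\le X\le\frac34$ and $\xi\le45$, with $\mathsf s=\phi$ at $X=\frac34$, and with $\mathsf r=0$, $I=P=1$ at $X=\frac14$.

Fix an integer $p\ge3/(2\epsilon)$. On real functions supported in $\xi\ge-21$, use the norm
\[
\|f\|=\sup_X\int m^p\,e^{|\Omega|^{1/2}}\big|\widehat{e^{-\xi}f}(\Omega,X)\big|\,d\Omega,\qquad m=1+\Omega^2+M^2(\tfrac34-X).
\]
Let $\chi_0(\xi)$ be a compactly supported cutoff of Gevrey order less than $2$, equal to $1$ on $[-21,45]$. Since $m(\Omega+\Omega')\le2m(\Omega)m(\Omega')$, we have $\|\chi_0f_1f_2\|\le C\|f_1\|\|f_2\|$. We expand the right sides of \eqref{raman} in powers of $\mathsf s,\mathsf r,I-1,P-1$, and multiply all factors but one in each monomial by $\chi_0$. This does not change the system for $\xi\le45$.

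Three linear operators are bounded in this norm, uniformly in $M$ and $\vartheta$, and preserve the support condition.
\begin{itemize}
\item The operator $\mathcal I=(d_Q\pd_\xi)^{-1}$ has multiplier $1/(d_Q(1+i\Omega))$.
\item The inverse of $d_\alpha\pd_\xi+\vartheta\pd_X$, with zero data at $X=\frac14$, has a kernel of modulus $\vartheta^{-1}e^{-d_\alpha(X-X')/\vartheta}$ for $X'<X$. Also $m$ decreases with $X$.
\item The propagator of $\pd_X-M^2\mathcal I$ from $X'$ to $X<X'$ has a multiplier of modulus $e^{-y/d_Q}$, where $y=M^2(X'-X)/(1+\Omega^2)$. Also $m(X)\le(1+y)m(X')$.
\end{itemize}
The function $\tilde{\mathsf s}=\mathsf s+M\vartheta\mathcal I\mathsf r$ satisfies
\[
(\pd_X-M^2\mathcal I)\tilde{\mathsf s}=M^2\mathcal I\big((E-1)\mathsf s\big)+M(E-1)\mathsf r-M^3\vartheta\,\mathcal I^2\mathsf r ,
\]
and this may replace the first equation of \eqref{raman}. We integrate it from $X=\frac34$, and the other equations from $X=\frac14$. The result is a fixed point problem for
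\[
\big(\mathsf s,\ \mathsf r/M,\ M^3(I-1),\ M^3(P-1)\big).
\]
On bounded sets we have $E-\gamma_0=O(M^{-3})$, and $1-\gamma_0=O(\vartheta^2)$ in $L^1_X$. So the first component of the map is a fixed element of norm $O(1)$, plus a term whose size and Lipschitz constant are $O(1/M)$. The last two components have size and Lipschitz constant $O(M^5\eta^2)=O(1/M)$. The second is a bounded linear function of $\mathsf s$, plus a term of the same small kind. If we give the second component a small fixed weight, then for large $M$ the map is a contraction of a fixed ball.

At $X=\frac14$ we have $m\ge M^2/2$. Hence $\mathsf s(\cdot,\frac14)$ is Gevrey and is $O(M^{-2p})=O(\vartheta)$ for $\xi\le45$. Define
\[
s(T_j+\vartheta\xi)=K^{-1/2}G\,\chi(44-\xi)\,\mathsf s(\xi,\tfrac14).
\]
Then $|s|\le C\vartheta^{1/2}\le s_*$. Consider the solution of \eqref{env} with data $\Phi(s)$. Its $I$, $P$ and $Q$ components are undisturbed at $X=\frac14$ until $\xi\ge-21+\min d_\alpha/(4\vartheta)>45$. Since $S$ is the fastest wave, uniqueness shows that this solution agrees with the one constructed above for $\xi\le42$.
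\end{proof}

\subsection{The scales and the function $F$}\label{scales}
By Lemma \ref{compress}, for large integers $\mathsf L$ there are integers $G(\mathsf L)\le\mathsf L$, with $G(\mathsf L)=\mathsf L^{1-o(1)}$, such that amplifiers of the two types
\begin{equation}\label{types}
\Big(12,\ \frac1{400\mathsf L^2},\ G(\mathsf L)\Big),\qquad\Big(\mathsf L,\ \frac1{100},\ \frac1{5\mathsf L}\Big)
\end{equation}
exist for all small $q_1,q_2\neq0$. Let $\mathsf L_l\to\infty$ be a nondecreasing sequence of such integers. We divide the construction into \emph{stages} $n=1,2,\dots$. The types $(L_n,\vartheta_n,G_n)$ of stages $2l-1$ and $2l$ are those in \eqref{types} with $\mathsf L=\mathsf L_l$.

Each stage has a vector of detunings $\omega\in\R^6$. Let $(\omega_I,\omega_P)$ be $\beta_n(1,\sqrt3)$ for odd $n$ and $\beta_n(\sqrt5,\sqrt{15})$ for even $n$, with $\beta_n>0$ rational. A superscript $+$ will always refer to the next stage. The remaining detunings and the numbers $q_j$ are defined by
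\begin{equation}\label{detune}
(\omega_{S_1},\omega_{S_2})=\frac{\lambda^2}{G}(\omega_I^+,\omega_P^+),\qquad r_j\cdot\omega=0,\qquad q_j=\sum_\alpha\frac{r_{j\alpha}\omega_\alpha}{k_\alpha^2}.
\end{equation}
The numbers $\omega_I,\omega_P,\omega_{S_1},\omega_{S_2}$ are linearly independent over $\Q(\sqrt2)$, and so $q_j\ne0$. We take $\beta_{2l-1}=\beta_{2l}$ to be a decreasing function of $\mathsf L_l$, so small that the amplifiers exist. We fix one amplifier for each type and each $(q_1,q_2)$. The plateaus $(\phi_I,\phi_P)$ of a stage are the plateaus $(\phi_1^+,\phi_2^+)$ of the preceding one.

We refer to these objects as the \emph{data} of the stage. They are determined by $\mathsf L_{l-1},\mathsf L_l,\mathsf L_{l+1}$. Our estimates involve finitely many constants which depend only on the data, and we let $\mathsf L_l$ grow so slowly that at stage $n$ they are all at most $n$, for large $n$. We write $A\les B$ if $A\le n^CB$ for large $n$, with $C$ independent of $n$. A quantity is \emph{negligible} if it is $O(e^{-n^p})$ for every $p$.

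The frequency, length and amplitude of stage $n$ are defined by $N_1=\ell_1=\mu_1=1$ and
\[
N_{n+1}=\lambda_nN_n,\qquad\ell_{n+1}=\lambda_n^2\vartheta_n\ell_n,\qquad\mu_{n+1}=G_n\mu_n .
\]
We also set
\[
\tau_n=\frac{\ell_n}{3N_n^2},\qquad\eps_n=\frac1{N_n\ell_n},\qquad h_n=\sqrt{\mu_n/\ell_n},\qquad D_n=n^3 .
\]
Over a pair of stages, $N$ is multiplied by more than $\mathsf L$. The length $\ell$ is multiplied by $144(2+\sqrt2)^4/40000=0.489\ldots$, and $\mu$ by a factor $\mathsf L^{-o(1)}$ which is at most $1/5$. Therefore, for large $n$,
\begin{equation}\label{sizes}
2^n\le N_n\le2^{n^2},\qquad\ell_n,\mu_n,h_n=N_n^{-o(1)},\qquad\ell_n,\mu_n,h_n\le2^{-n/5},\qquad\eps_n\le h_n^{10}.
\end{equation}
Stage $n$ is centered at
\[
t_n=-30\sum_{l\ge n}\tau_l,\qquad x_n=\frac52-48\sum_{l\ge n}\lambda_l^2\ell_l .
\]
Within a stage we omit the index $n$ and use the variables $T=(t-t_n)/\tau$, $X=(x-x_n)/\ell$. Since $\tau^+=\vartheta\tau$, the time $t=0$ corresponds to some $T\in(30,31)$. The two pulses emitted by the amplifier meet at $(T,X)=(30,48\lambda^2)$, which is the center of the next stage. In fact
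\begin{equation}\label{ret}
\xi_j=T^+-X^+/j^2 .
\end{equation}
The phases of the six waves are
\begin{equation}\label{phases}
\theta_\alpha=\eps^{-1}\big(k_\alpha X-\tfrac13k_\alpha^3T\big)+h^{-2}\omega_\alpha\big(k_\alpha^{-2}X-T\big)+\text{const}.
\end{equation}
By \eqref{detune} we can choose the constants successively so that $\theta_{S_1}=\theta_I^+$, $\theta_{S_2}=\theta_P^+$ and $r_j\cdot\theta=q_jX/h^2$.

In front of each amplifier we place a thin layer with gain of order $e^D$. Let
\[
z(X)=-\int_{X/h}^\infty\big(\chi(y+D+3)-\chi(y+3)\big)\,dy,\qquad\Gamma_j(X)=\frac{z'(X)}{\Lambda_j(0)}+\gamma_j(X).
\]
The function $z$ increases from $-D$ to $0$ on the interval $h[-D-3,-2]$. We now define
\begin{equation}\label{defg}
g_n(x)=3\eps\mu\sum_{j=1}^2\Gamma_j(X)\,2\re\big(c_je^{iq_jX/h^2}\big),\qquad g=\sum_{n\ge n_0}g_n,\qquad F=(\mathrm{id}+g)^{-1}.
\end{equation}
By \eqref{sizes}, $\|g_n\|_{C^k_b}\le N_n^{-1+o(1)}$ for each $k$. Hence $g$ is smooth and tends to zero in every $C^k_b$ as $n_0\to\infty$. For large $n_0$ it is supported in $[2,3]$, and $F$ is as in Theorem \ref{mainthm}. All estimates below are uniform in $n_0$, once $n_0$ is large.

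\section{A linear estimate}

We fix a stage, and consider real functions $U(T,X,\theta)=\sum_{m\in\Z^6}U_m(T,X)e^{im\cdot\theta}$ for $T\le31$ and $-3\le X\le48\lambda^2$. We identify a vector $A$ with $W_A$. The modes $\pm e_\alpha$ are called \emph{wave modes}, and those in $\Z r_1+\Z r_2$ are called \emph{static}. Let $\nu_j(m)=m_{S_j}-m_{Q_j}$.

In the thin layer we will treat $\pd_T$ as a perturbation. To this end let
\[
\chi_h=1-\chi(X/h+D+5)+\chi(X/h+\tfrac12),\qquad\tilde X=\int_{-h}^X\chi_h,\qquad(\cD A)_\alpha=(\pd_X+\chi_hk_\alpha^{-2}\pd_T)A_\alpha .
\]
From now on the \emph{layer} is the interval $h[-D-4,-\frac12]$. On it $\chi_h=\tilde X=0$. We have $\tilde X=X$ for $X\ge h$, and $|\tilde X-X|\les h$ everywhere. The characteristics of $\cD$ are the curves $T-\tilde X/k_\alpha^2=\text{const}$.

\begin{defn}\label{adm}
A function $U$ is \emph{admissible} if it vanishes for $T\le-24$ and satisfies the following conditions.
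\begin{enumerate}
\item[(a)] All modes other than the wave modes vanish unless $-(D+4)h\le X\le1$.
\item[(b)] The mode $e_\alpha$ vanishes for $X\ge1+k_\alpha^2(T+24)$. The pumps vanish for $X\le-5/2$, and $Q_1,Q_2$ vanish to the left of the layer.
\item[(c)] All nonstatic modes vanish for $T\ge24+\tilde X$. The modes with $\nu_j\neq0$ vanish unless
\[
-\tfrac12+\tilde X/K_j^2\le T-T_j\le\tfrac12+\max\big(\tilde X/K_j^2,\ \tilde X/K_j'^2\big).
\]
\item[(d)] The signal $S_j$ vanishes where $X^+\ge-1$ and $\xi_j\le40$.
\end{enumerate}
\end{defn}

By (a) and (c), an admissible function has no modes with $\nu_1\nu_2\ne0$.

Let $\osc U$ be the largest oscillation of $U(T,X,\cdot)$ on an orbit of the translations $\theta\mapsto\theta+\sum_j\varphi_j(e_{S_j}-e_{Q_j})$. Let $\Gamma^*(X)$ equal $h^{-1}$ on $h[-D-5,1]$ and $1$ elsewhere. Set
\[
|U|_0=\sup_{T,X}\Big(\sup_\theta|U|+e^{-z/2}\osc U\Big),\qquad|U|_0'=|U/\Gamma^*|_0 .
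\]
The first norm is submultiplicative, and it gives the weight $e^{-z/2}$ to the signals. We denote by $\|\cdot\|_\sigma$ and $\|\cdot\|_\sigma'$ the corresponding Gevrey norms for the derivatives $\pd_T,h\pd_X,\pd_\theta$. Then
\[
h\|U\|_\sigma\le\|U\|_\sigma'\le\|U\|_\sigma,\qquad\|UV\|'_\sigma\le\|U\|'_\sigma\|V\|_\sigma .
\]
For small $\sigma$ we also have $\|\Gamma_j\|_\sigma'\le C$ and $\|1-\chi_h\|_\sigma'\le Ch$. In this section $C$ depends only on the data.

We next define the leading profile $A^0$. Let $\tilde s_j(T,z)$ solve $\pd_z\tilde s=\tilde s\Lambda_j(\tilde s)/\Lambda_j(0)$ for $z\le0$, with $\tilde s_j(T,0)=s_j(T)$. If $s_*$ is small, then $\tilde s_j=\Psi(e^z\Psi^{-1}(s_j))$ for an analytic map $\Psi$ tangent to the identity, and $|\tilde s_j|\le2s_*e^z$. Let
\[
A^0=\chi(\tilde X+2)\sum_{\alpha=I,P}\phi_\alpha(T-\tilde X/k_\alpha^2)e_\alpha+\mathsf A_1+\mathsf A_2,
\]
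where
\[
\mathsf A_j=\begin{cases}\chi(z+D)\big(\Phi_j(\tilde s_j(T,z))-\Phi_j(0)\big),&X\le-h,\\
A^{(j)}(T,\tilde X)-\Phi_j(0)-G\chi(X^++2)\phi_j^+(\xi_j)e_{S_j},&X\ge-h.\end{cases}
\]
The two formulas agree near $X=-h$. The cutoffs $\chi(\tilde X+2)$ and $\chi(X^++2)$ create the pumps and remove the outgoing pulses. They produce the source
\[
\mathsf F=\chi'(X+2)\sum_{\alpha=I,P}\phi_\alpha(T-X/k_\alpha^2)e_\alpha-G\,\pd_X\big[\chi(X^++2)\big]\sum_j\phi_j^+(\xi_j)e_{S_j},
\]
which will cancel between consecutive stages. The profile $A^0$ is admissible, and for some $\sigma$ depending only on the data,
\begin{equation}\label{A0}
\|A^0\|_\sigma\le C,\qquad\Big\|\cD A^0-\sum_j\Gamma_j\cN_j(A^0)-\mathsf F\Big\|_\sigma'\les h .
\end{equation}
To see this, consider the points with $X\le1$ at which $S_j$ or $Q_j$ is nonzero. There the incoming pumps equal $1$ and $\mathsf A_{3-j}=0$, so \eqref{env} and \eqref{steady} apply. Only two errors remain. One comes from $\tilde X-X$ in the first cutoff. The other is supported where $z\le-D+1$ and has size $z'e^z$, so its norm is $O(e^{-D/2})\le h$.

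Let $B(T,X)$ be the real differential of $\sum_j\Gamma_j\cN_j$ at $A^0$. The point of the next estimate is that the gain $e^D$ does not appear in it.

\begin{prop}\label{lin}
There are $\sigma_0$, with $\sigma_0^{-1}\les1$, and a real-linear map $f\mapsto Y$ on admissible vectors, such that
\[
\cD Y-BY=f,\qquad\|Y\|_\sigma\les\|f\|_\sigma'\quad\text{for }0<\sigma\le\sigma_0 .
\]
\end{prop}

\begin{proof}
\emph{The layer.} We first integrate the pumps from $X=-3$ to the layer, with zero data. In the layer the system is an ordinary differential equation for each $T$. If $|T-T_j|>\frac12$ for both $j$, we set the signals to zero. Then $BY=0$, and we simply integrate the pumps.

If $|T-T_j|<1$, the unknowns are the components $I,P,S_j,Q_j$. We prescribe the pumps and $Y_{Q_j}=0$ at the left end. At the right end we prescribe $Y_{S_j}=\mathsf c_j(T)$, where $\mathsf c_j$ is supported in $|T-T_j|\le\frac12$ and will be chosen later.

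Suppose first that $s_j(T)=0$. Then the pumps decouple, and $y_\pm=Y_{S_j}/\sqrt{K_j}\pm\overline{Y_{Q_j}}/\sqrt{K_j'}$ solve
\[
\pd_Xy_\pm=\pm z'y_\pm+f_\pm .
\]
We integrate $y_+$ from the right and $y_-$ from the left. The boundary conditions determine the two constants through a system with determinant $1+e^{-2D}$, and we obtain
\[
\sup e^{-z/2}|y_\pm|\le C\Big(|\mathsf c_j|+\int e^{-z/2}\big(|f_+|+|f_-|\big)\,dX\Big).
\]
For general $s_j(T)$, the entries of $B$ change by $O(s_*z'e^z)$. After conjugation by the weights the change is $O(s_*z'e^{z/2})$, and its integral is $O(s_*)$. A Neumann series therefore solves the problem, with the corresponding bound, if $s_*$ is small. By Lemma \ref{bessel}, the required smallness depends only on $L$ when $q_j$ is small. This fixes $s_*$.

\emph{Outside the layer.} To the left we continue $Y_{S_j}$ along its characteristics; here $B=0$. To the right we solve the Cauchy problem; here $|B|\le C$. Since $\int\Gamma^*dX\le CD$, we get
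\[
|Y|_0\le C\big(D|f|_0'+\sup|\mathsf c_1|+\sup|\mathsf c_2|\big).
\]
Conditions (a)--(c) are preserved. Indeed, the regions in question are invariant along the characteristics in the directions used. Also $B$ vanishes for $X\ge1$, and it couples $S_j,Q_j$ to other components only where $A^0_{S_j}$ or $A^0_{Q_j}$ is nonzero.

\emph{Condition (d).} Start with $\mathsf c_1=\mathsf c_2=0$. For $j=1,2$ in turn, we add a solution with $f=0$ which cancels the trace of $Y_{S_j}$ on $X=48\lambda^2$ for $\xi_j\le41$. This gives (d), because $f$ satisfies (d).

For $f=0$, the first step gives $Y=\mathsf M(T)\mathsf c_j(T)$ at $\tilde X=0$, where $\mathsf M$ is bounded and $Y_{S_j}=\mathsf c_j$. Let $\eta=T-\tilde X/K_j^2$. We consider the homogeneous system for $0\le\tilde X\le1$ and $\eta\le T_j+42\vartheta$, with $Y=0$ for $\eta\le T_j-\frac12$, and with the conditions
\[
Y_{S_j}=\mathsf b(\eta)\ \text{ at }\tilde X=1,\qquad Y=\mathsf MY_{S_j}\ \text{ at }\tilde X=0 .
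\]
Here $-\mathsf b$ is the trace to be canceled. Let $y_S(\tilde X)$ and $y(\tilde X)$ be the suprema in $\eta$ of $e^{-M(\eta-T_j)}|Y|$ for the component $S_j$ and for the components $I,P,Q_j$, respectively. These three waves are slower than $S_j$, so $\eta$ increases along their characteristics at a rate at least $d>0$. Hence
\[
y(\tilde X)\le Ce^{-Md\tilde X}y_S(0)+C\int_0^{\tilde X}e^{-Md(\tilde X-X')}(y+y_S)\,dX',
\]
and $\int_0^1y\le CM^{-1}\sup y_S$ for large $M$. Integrating the equation for $S_j$ from $\tilde X=1$ gives
\[
\sup y_S\le Cy_S(1)+C\int_0^1y .
\]
For large $M$ these bounds give a unique solution by contraction, with $|Y|\le C\sup|\mathsf b|$. We take $\mathsf c_j=\chi(42-\xi_j)Y_{S_j}$ at $\tilde X=0$. The cutoff does not affect the solution for $\xi_j\le41$, again because $S_j$ is the fastest of the four waves.

\emph{Derivatives.} Each of the problems above commutes with $\pd_T$, up to derivatives of $B$ and $\mathsf M$. In the norms involving only $\pd_T$, the commutators contribute $\les\sigma$ times the norm of the solution. They are absorbed if $\sigma\le n^{-C}$ with $C$ large. We apply this first in the layer, which also gives the Gevrey bound for $\mathsf M$. Finally, multiply the equation by $h$ and apply Lemma \ref{gev}(iii) to recover the derivatives $h\pd_X$.
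\end{proof}

\section{The approximate solution}

\subsection{Main propositions}
Let $t_n^-=t_n-24\tau_n$, and define
\[
\Sigma_n=2\re\sum_{\alpha=I,P}\frac{3i\mu}{Nk_\alpha}\,\pd_x\big[\chi(X+2)\big]\,\phi_\alpha(T-X/k_\alpha^2)\,e^{i\theta_\alpha}.
\]
The first proposition constructs one stage.

\begin{prop}\label{stage}
For large $n$ there is a smooth real function $u_n$ on $t\le0$, supported in $t\ge t_n^-$, $x_n-3\ell_n\le x\le x_{n+1}-\ell_{n+1}$, such that
\begin{equation}\label{stageeq}
\pd_tu_n-\pd_x^3u_n+g_n(x+\pd_tu_n)-g_n(x)=\Sigma_n-\Sigma_{n+1}+\Xi_{n,1}+\Xi_{n,2}+R_n^0 .
\end{equation}
Here $R_n^0$ is supported in the same set, and each of its derivatives is negligible. Moreover:
\begin{enumerate}
\item[(a)] $\|u_n(t)\|_{C^3_b}+|\pd_tu_n|\les\mu$, and $|\pd_x^{3+l}u_n|\les\mu N^l$ for each $l\ge0$.
\item[(b)] $\Xi_{n,j}=2\re(f_je^{i\theta_{S_j}})$ is supported in $-3\le X\le-5/2$, $|T-T_j|\le0.6$. For the derivatives $\pd_T,h\pd_X$, the supremum norm, and some $\sigma$ with $\sigma^{-1}\les1$, we have $\|f_j\|_\sigma\le N^Ce^{-D/2}$.
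\item[(c)] In the region $T\ge26$, $|X|\le2$, the function $\pd_tu_n$ vanishes unless $|X|\le1$. There, for the derivatives $\tau\pd_t,\mu\pd_x$, the supremum norm, and some $\sigma$ with $\sigma^{-1}\les1$, we have $\|\pd_tu_n\|_\sigma\le N^{-3+o(1)}$.
\item[(d)] For $T\ge26$ and $|X-4T|\le1$, we have $\pd_x^3u_n=\mu(2\cos\theta_P+o(1))$.
\end{enumerate}
\end{prop}

The terms $\Xi_{n,j}$ create the very small waves, the \emph{seeds}, which the layer amplifies. They are not negligible, and so the seeds must be traced back through all the earlier stages. This is done in the second proposition. Let $-t_*=t_{n_0}+26\tau_{n_0}$.

\begin{prop}\label{approx}
There is a function
\[
u^a=\bar u+Z+\sum_{n\ge n_0}u_n\in C^\infty([-t_*,0);H^\infty)
\]
with the following properties. The functions $\bar u$ and $Z$ are bounded in $C^1([-t_*,0];H^s)$ for each $s$. Outside a fixed compact interval $\mathcal K$ we have $|u^a_{xxx}|\le1$. On the support of $u_n$ we have $|u_t^a-x|\les\mu_n$. Finally,
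\[
R:=u^a_t+g(u^a_t)-u^a_{xxx}=\bar R+\sum_{n\ge n_0}(R_n+R_n'),
\]
where, together with each of their $x$-derivatives,
\begin{itemize}
\item $R_n$ is negligible and supported in $1\le x\le x_{n+1}$;
\item $R_n'$ is $O(e^{-n^3/3})$ and supported in $1\le x\le7/4$;
\item $\bar R$ is $O(\exp(-|t|^{-1/6}))$ and supported in $[1,9]\setminus[2,3]$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{stage}}
We look for $u_n$ in the form $\mu N^{-3}U(T,X,\theta)$, evaluated at the phases \eqref{phases}. Its time derivative is $\mu W$, where
\[
W=-k^3\cdot\pd_\theta U+3\eps\big(\pd_T-h^{-2}\omega\cdot\pd_\theta\big)U .
\]
After division by $3\eps\mu$, the left side of \eqref{stageeq} becomes $\mathcal PU+\mathsf G(W)$, with
\[
\mathsf G(W)=\sum_j\Big[\Gamma_j(X+h^2W)\,2\re\big(c_je^{ir_j\cdot\theta+iq_jW}\big)-\Gamma_j(X)\,2\re\big(c_je^{ir_j\cdot\theta}\big)\Big].
\]
On the mode $m$, with $\kappa=m\cdot k$ and $\mathcal E=\pd_X+ih^{-2}\sum_\alpha m_\alpha\omega_\alpha/k_\alpha^2$, the operator $\mathcal P$ is
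\begin{equation}\label{symbol}
\frac{ip_0(m)}{3\eps}+\frac{ip_1(m)}{h^2}+\pd_T+\kappa^2\pd_X-i\eps\kappa\,\mathcal E^2-\frac{\eps^2}3\mathcal E^3,
\end{equation}
where
\[
p_0(m)=\kappa^3-m\cdot k^3,\qquad p_1(m)=\sum_\alpha m_\alpha\omega_\alpha\big(\kappa^2/k_\alpha^2-1\big).
\]
The following lemma, proved in Section 8, shows that no further waves are generated.

\begin{lem}\label{res}
Suppose $\nu_1(m)\nu_2(m)=0$. Then $p_0(m)=p_1(m)=0$ if and only if $m$ is static or is a wave mode. A nonzero value of $p_0$ or $p_1$ has modulus at least $c|m|^{-21}$, where $c>0$ depends only on the data.
\end{lem}

We write
\[
U=2\re\sum_\alpha ik_\alpha^{-3}A_\alpha e^{i\theta_\alpha}+h^{1/2}Y_2+h^{-2}Y_3,\qquad A=A^0+Y_1,
\]
where $Y_3$ contains the static modes and $Y_2$ the modes which are neither static nor wave modes. We shall apply Lemma \ref{gev}(iv) to $Y=(Y_1,Y_2,Y_3)$, with
\[
\varrho=h^{1/3},\qquad J=\lfloor2^{\sqrt n}\rfloor,\qquad\Delta=\sigma_0/(2J).
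\]
We may assume that \eqref{A0} holds at radius $2\sigma_0$.

Let $O^*(b)$ denote an expression in $Y$ whose size and Lipschitz constant on the ball of radius $\varrho$ are at most $2^{C\sqrt n}b$, with a loss of a fixed fraction of $\Delta$ in the Gevrey radius. By Lemma \ref{gev}(i), this notation is unaffected by applying a fixed number of the derivatives $\pd_T,h\pd_X,\pd_\theta$. It is also unaffected by a Fourier multiplier in $\theta$ of fixed polynomial growth, since such a multiplier is controlled by finitely many $\theta$-derivatives.

We have $W-W_A=O^*(h^{1/2})$. By Lemma \ref{gev}(ii) and the mean value theorem, $\Gamma_j(X+h^2W)-\Gamma_j(X)=O^*(h)$ in the primed norm. The exponentials are estimated by their power series. Thus $\mathsf G(W)$ is $O^*(1)$ in the primed norm and $O^*(h^{-1})$ in the unprimed norm. The last two terms of \eqref{symbol} are operators of size $O^*(h^6)$.

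We now write the equation $\mathcal PU+\mathsf G(W)=(\Sigma_n-\Sigma_{n+1})/(3\eps\mu)$ in the form $Y=\cT Y$.

\emph{Wave modes.} Multiply the equation for $e_\alpha$ by $-ik_\alpha$. By \eqref{ret} and the choice of scales, the right side becomes $\mathsf F_\alpha$. Using \eqref{defN} and $\|1-\chi_h\|'_\sigma\le Ch$, we get
\[
\cD A=\sum_j\Gamma_j\cN_j(A)+\mathsf F+O^*(h^{1/2})
\]
in the primed norm. By \eqref{A0}, $(\cD-B)Y_1$ equals $O^*(h^{1/2})$ plus a quadratic remainder. The remainder vanishes at $Y_1=0$ and has Lipschitz constant $\les h^{1/3}$. We invert $\cD-B$ by Proposition \ref{lin}.

\emph{Static modes.} Here $\kappa=p_0=p_1=0$, and the equation is $\pd_TY_3=O^*(h)$. We integrate from $T=-24$.

\emph{Remaining modes.} We divide by the first term of \eqref{symbol} if $p_0\ne0$, and by the second term otherwise. By Lemma \ref{res} this gives $Y_2=O^*(h^{1/2})$.

The map $\cT$ so defined preserves admissibility. For the linear operations this is clear. The term $\mathsf G(W)$ vanishes where $W=0$, and also outside $-(D+4)h\le X\le1$, because $|h^2W|\le h$. At any point $(T,X)$ it is invariant under every translation of $\theta$ which preserves $W$, and this gives Definition \ref{adm}(c).

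Since $h\le2^{-n/5}$, the hypotheses of Lemma \ref{gev}(iv) hold for large $n$. We obtain $Y$ with $\|Y\|_{\sigma_0/2}\le h^{1/3}$ and $\|Y-\cT Y\|_{\sigma_0/2}\le2^{-J}$. The error in the equation is found by applying the operators we inverted to $Y-\cT Y$. Its norm at radius $\sigma_0/4$ is at most $N^C2^{-J}$, which is negligible.

Set $u_n=\mu N^{-3}\chi(2X+6)U$. For $t\le0$ we have $T^+<31$, so $\xi_j\le32$ where $X^+\ge-1$. Hence $S_1,S_2$ vanish there. The other modes vanish for $X\ge1+55K_2'^2$, and this number is less than $7\lambda^2$. So $u_n$ extends by zero and has the stated support. For $X\le-5/2$ only $S_1,S_2$ are present, and they carry the weight $e^{D/2}$. The commutator with $\chi(2X+6)$ therefore has the form (b). Part (a) follows from the bound on $Y$ and \eqref{sizes}.

In the region of (c), $U$ is static. The equation there gives
\[
W=\eps^3\mathcal E^3U-3\eps\,\mathsf G(W)+\text{a negligible term}.
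\]
Since $\|\mathsf G(W)\|_\sigma\les h^{-1}\|W\|_\sigma$, we find $\|W\|_\sigma\les\eps^3h^{-8}$ in this region, which proves (c). In the region of (d), Definition \ref{adm} shows that only the wave $P$ is present, and $A_P^0=1$ there. This proves (d). \qed

\subsection{Proof of Proposition \ref{approx}}
\emph{The background.} Let $w_0$ be a compactly supported Gevrey function with $w_0=x$ on $[1,4]$, $w_0\ge4$ on $[4,6]$, $w_0=10-x$ on $[6,9]$, and $w_0\le1$ elsewhere. We require the moments of $w_0+g(w_0)$ of orders $0,1,2$ to vanish. For $g=0$ this is arranged by adding wide, flat bumps in $x>10$. For small $g$ we add small multiples of three further fixed bumps. Then $w_0+g(w_0)=\bar u_0'''$ for some $\bar u_0\in C_c^\infty$.

Let $\bar\chi(x)$ be smooth, equal to $0$ where $\frac54\le w_0\le\frac{15}4$ and to $1$ outside $(1,4)\cup(6,9)$. Set
\[
\bar u=\bar u_0+tw_0+\bar\chi\int_0^t\big(e^{s\pd_x^3}-1\big)w_0\,ds .
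\]
For small $|t|$ this solves \eqref{implicit} outside $[1,4]\cup[6,9]$, and also where $\frac54<w_0<\frac{15}4$. On $[1,4]\cup[6,9]$ we have $\pd_x^{3l}w_0=0$ for $l\ge1$. There Taylor's formula gives
\[
\big|\pd_x^p(e^{t\pd_x^3}-1)w_0\big|\le\frac{|t|^l}{l!}\|w_0\|_{H^{3l+p+1}}\le C_p(C|t|l^5)^l .
\]
Taking $l=\lceil|t|^{-1/6}\rceil$, we see that the error $\bar R$ is as claimed. Note that $\bar u_t=x$ on $[\frac54,\frac{15}4]$.

\emph{The sum of the stages.} Let $\mathcal C_n$ be the interval $|X|\le1$ of stage $n$. On $\mathcal C_n$ only $u_n$ is nonzero, and $g(x+\pd_tu_n)=g_n(x+\pd_tu_n)$. Off these intervals, $x+\sum\pd_tu_n$ stays outside the support of $g$, or equals $x$, by Proposition \ref{stage}(a) and $\mu=h^2\ell$. So the errors \eqref{stageeq} simply add. The terms $\Sigma_n$ telescope, and $\Sigma_{n_0}$, $\Xi_{n_0,j}$ vanish for $t\ge-t_*$. It remains to remove $\Xi_{n,j}$ for $n>n_0$. We do this by induction, in lexicographic order, by adding functions $Z_{n,j}$.

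\emph{The seeds.} Let $\sk=jN_{n+1}$. This number at least doubles at each step of the induction. Write $\pd_x\theta_{S_j}=\kappa$ and $\pd_t\theta_{S_j}=-\Omega$. Then $\kappa=\sk+O(\sk^{o(1)})$ and $\Omega-\kappa^3=O(\sk^{1+o(1)})$. We use Gevrey norms based on the supremum norm and on the derivatives
\[
\sk^{-21/10}\pd_t,\qquad\sk^{-1/10}\pd_x,\qquad\pd_\varphi,
\]
where $\varphi$ is an angle. Each $Z_{n,j}$ will be a function of $(t,x,\varphi)$ evaluated at a phase, and will have these properties:
\begin{itemize}
\item its norm at radius $2^{-1/20}$ is at most $\sk^Ce^{-D/2}$;
\item its mean in $\varphi$ is supported in the intervals $\mathcal C_l$, $l<n$;
\item its other modes are supported in $x\le x_n-2\ell_n$, between two curves through the points $(T,X)=(T_j\pm1,-2)$, on which $dt/dx$ is within ten percent of $1/(3\sk^2)$.
\end{itemize}
We call the region between the two curves the strip of the seed. Let $\mathcal S$ be the part of $\{\frac32\le x\le x_n-2\ell_n,\ t\le0\}$ lying after the earlier curve. On $\mathcal S$ we have $|t|\le\sk^{-2+o(1)}$.

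The strip of $(n,2)$ is later than that of $(n,1)$ at $X=-2$. Since this wave is faster, it is later at all points to the left as well. In the variables of stage $n-1$, the strip of $(n,1)$ crosses $X=-2$ at
\[
T\ge30-19\vartheta_{n-1}-100\lambda_n^{-2}>29 .
\]
It follows that $\mathcal S$ lies after all the earlier strips, and meets each $\mathcal C_l$, $l<n$, only in the region of Proposition \ref{stage}(c).

Hence, on the part of $\mathcal S$ over these intervals, the function constructed so far has time derivative $x+\zeta$. Here $\zeta$ is the sum of the terms in Proposition \ref{stage}(c) and of the time derivatives of the means of the earlier seeds; it vanishes off the intervals $\mathcal C_l$. In the present norm,
\begin{equation}\label{zeta}
\|\zeta\|_1+\|\pd_t\zeta\|_1+\|\pd_x\zeta\|_1\le\sum_{l\ge n_0}\big(N_l^{-1+o(1)}+e^{-l^3/3}\big)\le1 .
\end{equation}
For the earlier seeds we used that radius $1$ in the present norm corresponds to a radius at most $2^{-1/10}$ in theirs.

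Let $\tilde g=\sum_{n_0\le l<n}g_l$. Then $|\tilde g^{(p)}|\le\mathsf B^pp!^2$ with $\mathsf B=\sk^{o(1)}$. By \eqref{zeta},
\[
[x+\zeta]_1\le3\sk^{-1/10},\qquad\|\zeta-\zeta(0,\cdot)\|_1\le\sk^{-2+o(1)} .
\]
So Lemma \ref{gev}(ii) applies, and $\rho(x)=1+\tilde g'(x+\zeta(0,x))$ satisfies $\|\rho-1\|_1\le1/100$ when $n_0$ is large. We take the phase
\[
\varphi=\theta_{S_j}+\kappa\int_{x_n-2\ell_n}^x(\rho^{1/3}-1),
\]
and we bound the strip by curves with $dt/dx=\rho^{1/3}/(3\kappa^2)$. With $V=(\pd_t-\Omega\pd_\varphi)Z$, the equation for $Z=Z_{n,j}$ on $\mathcal S$ is
\begin{gather*}
\rho V-(\pd_x+\kappa\rho^{1/3}\pd_\varphi)^3Z+\mathcal Q=-\Xi_{n,j},\\
\mathcal Q=\tilde g(x+\zeta+V)-\tilde g(x+\zeta)-\tilde g'(x+\zeta(0,x))V .
\end{gather*}
This is also the correct equation off the intervals $\mathcal C_l$, where the nonlinearity vanishes. On a ball of radius $\sk^Ce^{-D/2}$, the Lipschitz constant of $\mathcal Q$ as a function of $V$ is at most $\sk^{-2+o(1)}$. Therefore, on the mode $e^{im\varphi}$, the left side equals
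\[
i\kappa^3\rho\,(m^3-m)Z_m+\rho\,\pd_tZ_m+3\kappa^2m^2\rho^{1/3}\pd_x(\rho^{1/3}Z_m),
\]
plus a term which vanishes at $Z=0$ and has Lipschitz constant $O^*(\sk^{13/10})$.

For $|m|\ge2$ we invert the first term, which gains $\sk^{-3}$; the other two are $O^*(\sk^{21/10})$. For $m=0$ we integrate forward in $t$ from the earlier edge of $\mathcal S$, which gains $\sk^{-2+o(1)}$. For $|m|=1$ we integrate the transport equation for $\rho^{1/3}Z_m$ to the left, with zero data at $x_n-2\ell_n$. This commutes with $\pd_t$ and gains $\sk^{-2}$. Lemma \ref{gev}(iii) gives the $x$-derivatives, since its coefficient $c$ has norm close to $1/3$.

The resulting map has Lipschitz constant $O^*(\sk^{-1/2})$ and preserves the support properties. We apply Lemma \ref{gev}(iv) with the same $J$, between the radii $1$ and $2^{-1/20}$. Together with Proposition \ref{stage}(b), it gives $Z_{n,j}$ with the three properties and with a negligible error supported in $x\le x_n$. We extend $Z_{n,j}$ by zero to earlier times and to the right. This completes the induction.

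Finally let $Z=\chi(4x-6)\sum Z_{n,j}$. The series converges in $C^\infty$, since $N_n^Ce^{-D_n/2}=O(e^{-n^3/3})$ for each $C$. The cutoff acts where the equation is linear, and it produces the errors $R_n'$. We collect the negligible errors in $R_n$. Only seeds with index at least $n$ meet the support of $u_n$, so $|u^a_t-x|\les\mu_n$ there. We take for $\mathcal K$ a compact interval containing $[0,10]$ and the support of $w_0$. \qed

\section{Nonlinear {\it a priori} estimates}

\begin{prop}\label{apriori}
Let $n_0$ be large and $t'\in(-t_*,0)$. The solution of \eqref{main} with $u(t')=u^a(t')$ exists on $[-t_*,t']$. On this interval $\|u-u^a\|_{H^s}\le C_s$ for every $s$, with $C_s$ independent of $t'$.
\end{prop}

\begin{proof}
Let $v=u-u^a$, $y_l=\pd_x^{l+2}v$ and $p=u^a_{xxx}$. Since $u_t^a=F(p+R)$, we have
\begin{equation}\label{diff}
v_t=F(p+y_1)-F(p)+f,\qquad f=F(p)-F(p+R).
\end{equation}

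\emph{The weights.} Let $\chi_1\ge0$ be smooth, equal to $1$ on $[-4,4]$ and supported in $[-5,5]$. Let $b\ge3$ be a large fixed number. Define $\psi_n(x)$, vanishing for $X\le-5$, and $\psi(t,x)$ by
\[
\psi_n'=\frac{n^b}{\ell_n}\Big(\chi_1(X)+\frac1h\chi_1\Big(\frac X{Dh}\Big)\Big),\qquad\psi=\sum_{n\ge n_0}\mathbf 1_{t\ge t_n^-}\,\psi_n .
\]
The function $\psi$ is nondecreasing in both variables. We have $\psi_n\les1$, and $\psi_n\ge n^3$ for $X\ge-3$. Since $N_n\le2^{n^2}$, it follows from Proposition \ref{stage}(a) that for every $l$ and every $\delta>0$,
\begin{equation}\label{coef}
|\pd_x^lp|\le C_{l,\delta}\,e^{\delta\psi}.
\end{equation}
The interval $[t_n^-,t_{n+1}^-]$ has length $N_n^{-2+o(1)}$, and on it the $x$-derivatives of $\psi$ are at most $N_n^{o(1)}$. Hence
\begin{equation}\label{rate}
\int_{-t_*}^0\big(\|\psi_x\|_{L^\infty}^3+\|\psi_{xxx}\|_{L^\infty}\big)\,dt\le C .
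\end{equation}
Next, $\psi\les1$ where $x\le x_{n+1}$ or $t<t_{n+1}^-$, and $\psi=0$ for $x\le7/4$. Also $|t_n^-|\le2^{-n}$. So the three bounds on $R$ in Proposition \ref{approx} and \eqref{coef} show that
\begin{equation}\label{force}
\mathsf e_j:=\int_{-t_*}^0\|e^{\psi/2}\pd_x^{j+2}f\|_{L^2}\,dt
\end{equation}
is finite for each $j\ge0$, and tends to $0$ as $n_0\to\infty$.

\emph{The coefficient of dispersion.} We work backwards from $t'$, under the bootstrap assumption
\begin{equation}\label{boot}
|y_l|\le\tfrac12\exp(-2^{-9}\psi)\qquad(0\le l\le6).
\end{equation}
Let $a$ denote either $F'(p+y_1)$ or $\int_0^1F'(p+sy_1)\,ds$. Then $|a-1|\le1/10$, and $a=1$ outside $\mathcal K$. We claim that, if $b$ is large enough,
\begin{equation}\label{ax}
|a_x|\le C\mathbf 1_{\mathcal K}+\sum_{n\ge n_0}\frac1n\,\mathbf 1_{t\ge t_n^-}\,\psi_n' .
\end{equation}
Off the supports of the $u_n$ this is clear. On the support of $u_n$, \eqref{boot} and Proposition \ref{approx} give $|F(p+sy_1)-x|\les\mu$, which is much smaller than $h\ell$ and $\ell^+$. So by \eqref{defg},
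\[
|F''(p+sy_1)|\les\eps\mu^{-1}\Gamma^*\mathbf 1_{|X|\le2},\qquad|p_x+sy_2|\les\mu N .
\]
The product is $\les\ell^{-1}\Gamma^*\mathbf 1_{|X|\le2}$, and \eqref{ax} follows.

Fix a smooth nondecreasing function $\psi_0(x)$, with $\psi_0'$ compactly supported and $\psi_0'\ge1$ on $\mathcal K$. Set
\[
\varpi_j=\exp(2^{-j}\psi+B_j\psi_0).
\]
By \eqref{ax} we may choose $B_j\ge1$ so that
\begin{equation}\label{dom}
\pd_x\varpi_j\ge10(j+1)|a_x|\varpi_j .
\end{equation}
Indeed, $2^{-j}\psi$ takes care of all but finitely many $n$, and $B_j\psi_0$ of the rest.

\emph{The energy estimate.} For $j=0$ we use the averaged coefficient $a$. Then \eqref{diff} gives $\pd_ty_0=(ay_1)_{xx}+f_{xx}$, and with $\varpi=\varpi_0$,
\[
\int\varpi y_0(ay_1)_{xx}=\int\big(\tfrac32\varpi_xa-\tfrac12\varpi a_x\big)y_1^2+\int\varpi_{xx}a\,y_0y_1 .
\]
Only one derivative of $a$ appears here. This is why we begin with $v_{xx}$ rather than $v$.

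For $j\ge1$ we use $a=F'(p+y_1)$. The chain rule gives
\[
\pd_ty_j=ay_{j+3}+(j+2)a_xy_{j+2}+\mathcal L_j+\pd_x^{j+2}f ,
\]
where $\mathcal L_j$ involves only $y_1,\dots,y_{j+1}$, and vanishes when these do and outside $\mathcal K$. Each of its terms has at most one factor $y_l$ with $l>j/2+2$. The other factors are bounded, by \eqref{boot} if $j\le7$, and by the preceding steps of the induction on $j$ if $j\ge8$. By \eqref{coef}, for every $\delta>0$,
\[
|\mathcal L_j|+|a_{xx}y_{j+1}|\le C\mathbf 1_{\mathcal K}\,e^{\delta\psi}\sum_{l=1}^{j+1}|y_l| .
\]
With $\varpi=\varpi_j$, integration by parts gives
\begin{multline*}
\int\varpi y_j\big(ay_{j+3}+(j+2)a_xy_{j+2}\big)=\int\big(\tfrac32\varpi_xa-(j+\tfrac12)\varpi a_x\big)y_{j+1}^2\\
+\int\big(\varpi_{xx}a-j\varpi_xa_x-(j+1)\varpi a_{xx}\big)y_jy_{j+1}.
\end{multline*}

For all $j\ge0$, the coefficient of $y_{j+1}^2$ is at least $\varpi_x$, by \eqref{dom}. We apply the Cauchy--Schwarz inequality to the other terms, using two facts. First, $\Psi=\log\varpi$ has $\Psi_x\ge0$, so that $\Psi_{xx}^2\le2\Psi_x\|\Psi_{xxx}\|_{L^\infty}$ and
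\[
\varpi_{xx}^2+\varpi_x^2a_x^2\le C\varpi\varpi_x\big(\Psi_x^3+\|\Psi_{xxx}\|_{L^\infty}\big).
\]
Second, $\mathbf 1_{\mathcal K}e^{2\delta\psi}\varpi_j\le C\pd_x\varpi_l$ for $l<j$, if $\delta$ is small. Between the times $t_n^-$ we obtain
\begin{multline*}
\frac d{dt}\int\varpi_jy_j^2\ge\int(\pd_x\varpi_j)y_{j+1}^2-\mathsf m_j(t)\int\varpi_jy_j^2\\
-C\sum_{l<j}\int(\pd_x\varpi_l)y_{l+1}^2-2\int\varpi_j|y_j|\,|\pd_x^{j+2}f|,
\end{multline*}
where $\int\mathsf m_j\,dt\le C_j$ by \eqref{rate}. At the times $t_n^-$ the weight decreases as $t$ decreases, which is favorable. Let
\[
E_j=\sup_t\int\varpi_jy_j^2\,dx+\iint(\pd_x\varpi_j)y_{j+1}^2\,dx\,dt .
\]
Since $v(t')=0$, Gronwall's lemma gives
\begin{equation}\label{Ej}
E_j\le C_j\Big(\mathsf e_j^2+\sum_{l<j}E_l\Big).
\end{equation}

\emph{Conclusion.} By \eqref{force} and \eqref{Ej}, $E_0,\dots,E_7$ are as small as we wish when $n_0$ is large. Since $\psi$ is nondecreasing in $x$, the Sobolev inequality on $(x,\infty)$ gives
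\[
|y_l(t,x)|\le C(E_0+\dots+E_7)^{1/2}\exp(-2^{-8}\psi(t,x))\qquad(l\le6).
\]
This improves \eqref{boot}, which therefore holds for as long as the solution exists in $[-t_*,t']$. Induction in \eqref{Ej} then bounds every $E_j$, and integrating \eqref{diff} in time bounds $\|v\|_{L^2}$. In particular $\|u\|_{H^7}$ stays bounded, and Proposition \ref{local} extends the solution to $-t_*$.
\end{proof}

\section{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix a large $n_0$, and let $t'\to0$ in Proposition \ref{apriori}. The differences $v$ are bounded in every $H^s$. By \eqref{diff}, their time derivatives are bounded in $L^2$. A subsequence therefore converges locally uniformly on $[-t_*,0)\times\R$, together with all $x$-derivatives. The limit $v$ is bounded in every $H^s$ and is Lipschitz in time with values in $L^2$. By interpolation, $v\in C([-t_*,0];H^\infty)$. The function
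\[
u=v+\bar u+Z+\sum_{n\ge n_0}u_n
\]
belongs to $C([-t_*,0);H^\infty)$ and solves \eqref{main}. By uniqueness, it is the solution with data $u(-t_*)$.

By Proposition \ref{stage}(a) and \eqref{sizes}, the series converges in $C([-t_*,0];H^3\cap C^3_b)$. The supports of the $u_n$ shrink to $(0,x_*)$. So away from this point all $x$-derivatives of $u$ are continuous, and the equation shows that $u$ is smooth.

It remains to prove blowup. Let $t_n+26\tau_n\le t\le0$ and $\Theta=\chi_2(X-4T)e^{-i\theta_P}$, where $\chi_2\ge0$ is a nonzero smooth function supported in $[-1,1]$. For large $n$, $\Theta$ is supported in a fixed compact subset of $\mathcal O$. On its support $u-u_n=v+\bar u+Z$, which is bounded in $C^4_b$. Proposition \ref{stage}(d) and integration by parts give
\[
\Big|\int u_{xxx}\Theta\,dx\Big|\ge c\mu_n\ell_n-CN_n^{-1}=N_n^{-o(1)} .
\]
On the other hand, $\|\Theta\|_{H^{-\delta}}\le N_n^{-\delta+o(1)}$ for $0<\delta<1$. Hence
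\[
\|u(t)\|_{H^{3+\delta}(\mathcal O)}\ge N_n^{\delta-o(1)}\qquad\text{for }t_n+26\tau_n\le t\le0 .
\]
Letting $n\to\infty$ proves the assertions about $H^{3+\delta}$. Those about $C^{3,\delta}$ follow from the embedding $C^{3,\delta}(\mathcal O)\subset H^{3+\delta/2}(\mathcal O)$. A translation in time completes the proof.
\end{proof}

\section{Explicit calculation of the resonances}

\begin{proof}[Proof of Lemma \ref{bessel}]
We drop the index $j$. Since $\pd_{\bar A_\alpha}W_A=e^{-i\theta_\alpha}$, we have
\[
\cN(A)_\alpha=ik_\alpha\pd_{\bar A_\alpha}H,\qquad H=2\re\Big(\frac c{iq}\big\langle e^{ir\cdot\theta+iqW_A}\big\rangle\Big).
\]
The mean is a product of six means over one angle. For an integer $p\ge0$ and $A\in\mathbb C$,
\[
\big\langle e^{ip\theta}e^{iq(Ae^{i\theta}+\bar Ae^{-i\theta})}\big\rangle=\frac{(iq\bar A)^p}{p!}\sum_{l\ge0}\frac{p!\,(-q^2|A|^2)^l}{l!\,(l+p)!}.
\]
For $-p$ the same formula holds with $A$ in place of $\bar A$. Let $\cJ$ be the product of the six sums, and choose $c=-i\,a!\,b!\,(iq)^{-a-b-1}$. Then $H=2\cJ\im\Pi$. For real $A$ we have $\im\Pi=0$, so only the derivative of $2\im\Pi=-i(\Pi-\bar\Pi)$ contributes. This gives the last formula.
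\end{proof}

\begin{proof}[Proof of Lemma \ref{res}]
Static modes and wave modes clearly satisfy $p_0=p_1=0$. Conversely, suppose that $p_0(m)=p_1(m)=0$. The linear relations over $\Q(\sqrt2)$ among the $\omega_\alpha$ are spanned by $r_1$ and $r_2$. Hence there are $d_1,d_2\in\Q(\sqrt2)$ with
\begin{equation}\label{rel}
m_\alpha(\kappa^2/k_\alpha^2-1)=d_1r_{1\alpha}+d_2r_{2\alpha}\qquad\text{for all }\alpha .
\end{equation}
In particular,
\begin{equation}\label{dj}
d_j=m_{S_j}(\kappa^2/K_j^2-1)=m_{Q_j}(\kappa^2/K_j'^2-1).
\end{equation}
If $\kappa=0$, then the $d_j$ are integers and $m$ is static.

Suppose $\kappa\ne0$. We claim that $d_1=d_2=0$. If $\nu_j(m)=0$, then \eqref{dj} forces $m_{S_j}=0$, so $d_j=0$. If $\nu=\nu_j(m)\ne0$, then $\nu_{3-j}(m)=0$, so $\kappa=jL(y+\nu\sqrt2)$ with $y$ rational. Since $(2\pm\sqrt2)^3=20\pm14\sqrt2$, the coefficient of $\sqrt2$ in $p_0(m)=0$ gives
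\[
3y^2+2\nu^2=14 .
\]
The case $|\nu|\ge3$ is impossible, and $|\nu|=2$ would give $y^2=2$. Thus $|\nu|=1$ and $|y|=2$. Then $|\kappa|$ is $K_j$ or $K_j'$, and again $d_j=0$ by \eqref{dj}.

Now \eqref{rel} shows that $m_\alpha=0$ unless $k_\alpha=|\kappa|$. The $k_\alpha$ are distinct and $\kappa=m\cdot k$, so $m=\pm e_\alpha$.

Finally, $p_0$ and $p_1$ are polynomials of degree at most three, with coefficients in the field $\Q(\sqrt2,\sqrt3,\sqrt5)$ of degree eight. After we clear a fixed denominator, the product of the conjugates of a nonzero value is a nonzero integer. Each conjugate is $O(|m|^3)$, which gives the lower bound.
\end{proof}

\begin{thebibliography}{CKSTT10}

\bibitem[Akh14]{Akh} T. Akhunov, A sharp condition for the well-posedness of the linear KdV-type equation, \emph{Proc. Amer. Math. Soc.} 142 (2014).

\bibitem[AAW19]{AAW} T. Akhunov, D.M. Ambrose, and J.D. Wright, Well-posedness of fully nonlinear KdV-type evolution equations, \emph{Nonlinearity} 32 (2019); arXiv:1810.05117.

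\bibitem[ASWY12]{ASWY} D.M. Ambrose, G. Simpson, J.D. Wright, and D.G. Yang, Ill-posedness of degenerate dispersive equations, \emph{Nonlinearity} 25 (2012).

\bibitem[AW13]{AW} D.M. Ambrose and J.D. Wright, Dispersion vs. anti-diffusion: well-posedness in variable coefficient and quasilinear equations of KdV type, \emph{Indiana Univ. Math. J.} 62 (2013).

\bibitem[ABDP62]{ABDP} J.A. Armstrong, N. Bloembergen, J. Ducuing, and P.S. Pershan, Interactions between light waves in a nonlinear dielectric, \emph{Phys. Rev.} 127 (1962).

\bibitem[BS93]{BS} J.L. Bona and J.-C. Saut, Dispersive blowup of solutions of generalized Korteweg--de Vries equations, \emph{J. Differential Equations} 103 (1993).

\bibitem[CGIS26]{CGIS} Y. Cacchi\`o, F. Giuliani, F. Iandoli, and R. Scandone, Long time strong Sobolev instability for quasilinear NLS, arXiv:2609.37593.

\bibitem[CKSTT10]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).

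\bibitem[CMZ23]{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, preprint, 2023.

\bibitem[CKS92]{CKS} W. Craig, T. Kappeler, and W. Strauss, Gain of regularity for equations of KdV type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 147--186.

\bibitem[GP08]{GP} V.A. Galaktionov and S.I. Pohozaev, Third-order nonlinear dispersive equations: shocks, rarefaction, and blowup waves, \emph{Comput. Math. Math. Phys.} 48 (2008), 1784--1810.

\bibitem[Ian22]{Iandoli} F. Iandoli, On the Cauchy problem for quasi-linear Hamiltonian KdV-type equations, arXiv:2202.06710.

\bibitem[IT23]{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic dispersive equations, Part III: the quasilinear Schr\"odinger flow, arXiv:2306.00570.

\bibitem[JO23]{JO} I.-J. Jeong and S.-J. Oh, Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition, preprint, 2023.

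\bibitem[JMR93]{JMR} J.-L. Joly, G. M\'etivier, and J. Rauch, Resonant one dimensional nonlinear geometric optics, \emph{J. Funct. Anal.} 114 (1993).

\bibitem[Kat83]{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, in \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983.

\bibitem[LPS15]{LPS} F. Linares, G. Ponce, and D.L. Smith, On the regularity of solutions to a class of nonlinear dispersive equations, arXiv:1510.02512.

\bibitem[LT13]{LT} Y. Lu and B. Texier, A stability criterion for high-frequency oscillations, arXiv:1307.4196.

\bibitem[MSF99]{MSF} V.M. Malkin, G. Shvets, and N.J. Fisch, Fast compression of laser beams to highly overcritical powers, \emph{Phys. Rev. Lett.} 82 (1999).

\bibitem[MM02]{MM} Y. Martel and F. Merle, Blow up in finite time and dynamics of blow up solutions for the $L^2$-critical generalized KdV equation, \emph{J. Amer. Math. Soc.} 15 (2002).

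\bibitem[MM24]{MaMu} A. Maspero and F. Murgante, One dimensional energy cascades in a fractional quasilinear NLS, arXiv:2408.01097.

\bibitem[Mer90]{Merle} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990).

\bibitem[Mie16]{Mietka} C. Mietka, On the well-posedness of a quasi-linear Korteweg--de Vries equation, arXiv:1601.00779.

\bibitem[Nas58]{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).

\bibitem[Tao16]{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem[Zhe26]{Zheng} F. Zheng, Finite-time blowup of the Euler equation without forcing (an exposition of a construction of OpenAI), arXiv:2610.02509.

\end{thebibliography}
\end{document}
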